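\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmrealize}{Theorem~\ref{thm:realize}}
\newtheorem*{thmface}{Theorem~\ref{thm:face}}
\newtheorem*{corsquare}{Corollary~\ref{cor:square}}
\newtheorem*{cortriangle}{Corollary~\ref{cor:triangle}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\cut}{\backslash}

\title{Prescribing Morse-Novikov numbers and handle number functions of $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The handle number function of a closed $3$--manifold assigns to a first cohomology class the least number of critical points of a circle valued Morse map in that class. It is even valued, symmetric, and locally maximal. We show that every function with these properties that is piecewise constant on a finite rational fan is, up to an additive constant, the handle number function of a closed Haken $3$--manifold. Among hyperbolic manifolds, all such variation already occurs inside a single face of the Thurston norm ball. In particular the handle number need not be constant on faces. We also show that the least complexity of a surface realizing the handle number fails the triangle inequality. This answers two questions of Baker and Manjarrez-Guti\'errez.
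\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$--manifold and let $\xi \in H^1(M;\Z) \cong H_2(M;\Z)$ be a non-zero class. The \emph{Morse-Novikov number}, or \emph{handle number}, $h(\xi)$ is the least number of critical points of a Morse map $M \to S^1$ representing $\xi$. It vanishes exactly on the fibered classes, and Thurston proved that these are the integral classes in the cones over certain open faces of his norm ball \cite{Thurston-norm}. Baker and Manjarrez-Guti\'errez took up $h$ as a function of $\xi$ in \cite{BMG}. They showed that it is bounded, constant on rays, and locally maximal, and they extended it to real classes. They then asked whether it is constant on the faces of the norm ball, as its zero set suggests.

We show that it is not. In fact the known properties of $h$ are the only constraints on its variation, among functions that are piecewise constant on a rational fan.

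\subsection{Prescribing the function on cohomology}

Call a function $\phi \colon \R^n - \{0\} \to \Z$ a \emph{profile} if
\begin{enumerate}
\item[(P1)] $\phi(-\xi) = \phi(\xi)$,
\item[(P2)] $\phi$ is locally maximal, that is, upper semicontinuous, and
\item[(P3)] there are finitely many integral linear functionals whose signs, in $\{+,0,-\}$, determine $\phi$.
\end{enumerate}
For every closed manifold, $h/2$ is an integer valued function satisfying (P1) and (P2). Condition (P3) is a finite form of being constant on rays.

\begin{thmrealize}
For every profile $\phi$ on $\R^n$ there are a closed Haken $3$--manifold $M$, an isomorphism $H^1(M;\Z) \cong \Z^n$, and a constant $c$ such that
\[ h(\xi) = c + 2\phi(\xi) \quad \text{for all } \xi \neq 0.\]
\end{thmrealize}

For instance, any symmetric finite union of closed rational polyhedral cones is exactly the set on which some handle number function attains its maximum.

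\subsection{Faces of the Thurston norm}

The norm ball imposes no restriction on this variation.

\begin{thmface}
Let $\phi$ be a profile on $\R^n$ and let $\Omega \subset \R^n - \{0\}$ be compact and convex. There are a closed hyperbolic $3$--manifold $M$, an integral linear injection $\iota \colon \R^n \to H^1(M;\R)$, and a constant $c$ such that $h \circ \iota = c + 2\phi$ and $\iota(\Omega)$ lies in the open cone over one top dimensional face of the Thurston norm ball.
\end{thmface}

Hence \cite[Question 9.2]{BMG} has a negative answer. There is also a small example, which Remark~\ref{rem:cusp} modifies to have torus boundary.

\begin{corsquare}
There is a closed hyperbolic $3$--manifold with $H^1 = \Z^2$, Thurston norm $x(p,q) = 2|p|+2|q|$, and
\[ h(p,q) = \begin{cases} c & \text{if } q(p+q) > 0,\\ c+8 & \text{otherwise.}\end{cases}\]
\end{corsquare}

Following \cite{BMG}, let $x^h(\xi)$ be the least complexity $\chi_-(F)$ of a surface $F$ that represents $\xi$ and realizes $h(\xi)$. Question 9.7 of \cite{BMG} asks whether $x^h$ satisfies the triangle inequality.

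\begin{cortriangle}
For every $L \geq 3$ there is a closed hyperbolic $3$--manifold with classes $\alpha$ and $\beta$ such that $x^h(\alpha) = 4$, $x^h(\beta)=2$, and $x^h(\alpha+\beta) \geq 2L$.
\end{cortriangle}

\subsection{A formula}

These results come from computing $h$ exactly for manifolds glued, in the pattern of a graph $\Gamma$, from pieces with Heegaard splittings of high distance. An efficient Morse map must pass through each piece in one of two directions, and this directs the edges of $\Gamma$. The class $\xi$ has to be positive on the directed cycles, so each cycle on which it is not must be broken at a known cost. Thus $h$ solves a weighted feedback arc set problem (Theorem~\ref{thm:formula}). The Thurston norm solves a different problem on the same graph. A further surgery cuts the cohomology down to any chosen subspace and changes $h$ by exactly $2$ (Theorem~\ref{thm:restrict}).

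We use the circular thin position of Manjarrez-Guti\'errez \cite{MG} as developed by Baker \cite{Baker}. That complicated pieces or gluings force thin levels is well known for ordinary Heegaard splittings of bounded genus \cite{Lackenby, KQ, Li}, and Bachman, Derby-Talbot, and Sedgwick used this to encode Boolean formulas in Heegaard genus \cite{BDS}. The difficulty here is that one manifold must serve for infinitely many classes, whose level surfaces have unbounded genus. Theorem~\ref{thm:barrier} needs only a bound on the number of handles. The perturbation in Section~\ref{sec:restrict} is Pajitnov's \cite{Pajitnov}. That minimal genus surfaces need not realize the handle number was shown for knots in \cite{BMG2}. For recent work on Morse-Novikov numbers of link exteriors, see \cite{CEP}.

\section{Terminology}

\subsection{Notation and conventions}

Manifolds and surfaces are compact and oriented. We write $M \cut F$ for $M$ cut along $F$, and we identify a surface with its dual cohomology class. Incompressible surfaces have no sphere components. A submanifold $Q$ is \emph{$\xi$--null} if $\xi|_Q = 0$.

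We prove our formulas for integral classes. In \cite{BMG}, $h$ is extended to real classes by taking upper limits along rational rays. Our formulas satisfy (P2) and (P3), so they persist under this extension.

\subsection{Splittings and handle indices}

A \emph{compression body} $C$ is built from a collar of a closed surface $\bdry_-C$ and some $0$--handles by attaching $1$--handles. Its \emph{index} is
\[ j(C) = \chi(\bdry_- C) - \chi(C),\]
the number of $1$--handles minus the number of $0$--handles. Similarly, the \emph{index} of a Morse function or closed Morse $1$--form is the number of its critical points of type $1$ or $2$ minus the number of type $0$ or $3$.

A \emph{splitting} $(R,S)$ of $M$ is a pair of disjoint, closed, transversely oriented surfaces, called \emph{thin} and \emph{thick}, with the following property. Each component of $M \cut R$, called a \emph{block}, meets $S$ in a Heegaard surface. This divides the block into a \emph{lower} compression body, which $R$ points into, and an \emph{upper} one, which $R$ points out of. The surface $S$ points from lower to upper.

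Write $A$ and $B$ for the unions of the lower and of the upper compression bodies. The \emph{index} of the splitting is $j(A)+j(B)$. Note that $j(A) = j(B) = \frac12(\chi(R)-\chi(S))$.

The splitting \emph{carries} $\xi$ if $\xi = \sum z_i [R_i]$, summed over the components of $R$, with real coefficients $z_i > 0$. In that case $\xi$ is positive on every loop that meets $R \cup S$ and always crosses it positively.

\begin{lemma}\label{lem:index}
For $\xi \neq 0$, $h(\xi)$ is the least index of a splitting that carries $\xi$. It is also the least index of a closed Morse $1$--form in the class $\xi$.
\end{lemma}

\begin{proof}
Given a splitting that carries $\xi$, realize the handles of each block by a Morse function that is $0$ on the lower boundary and $1$ on the upper boundary. Multiply the differentials by a small $\epsilon>0$, and join the blocks by collars $R_i \times [0,z_i-\epsilon]$ equipped with $dt$. After smoothing, this is a closed Morse form in the class $\xi$ with the same index.

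Any such form is the differential of a map to $S^1$. Cutting along a regular level $F$ and ordering the handles gives a splitting $(F,S)$ of the same index. Amalgamate along null-homologous unions of components of $F$ as in \cite[Lemma 3.3]{BMG}. This preserves the index and leaves no handlebodies, so the index is now the number of critical points of a Morse map. Finally, the index of a Morse map never exceeds its number of critical points.
\end{proof}

A surface $F$ representing $\xi$ \emph{realizes} $h(\xi)$ if $M \cut F$ has a Heegaard splitting with $h(\xi)$ handles. A Heegaard surface is \emph{strongly irreducible} if every compressing disk on one side meets every compressing disk on the other. A splitting is \emph{locally thin} if $R$ is incompressible and $S$ is strongly irreducible in each block.

\begin{lemma}\label{lem:thin}
Let $M$ be irreducible and let $F$ realize $h(\xi)$. Then there is a locally thin splitting $(R,S)$ of index $h(\xi)$ that carries $\xi$. Moreover $\xi = \sum n_i[R_i]$ for integers $n_i \geq 0$ with $\sum n_i \chi_-(R_i) \leq \chi_-(F)$.
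\end{lemma}

\begin{proof}
Apply the untelescoping of Scharlemann and Thompson \cite{ScharlemannThompson} to a splitting $(F,S)$ of index $h(\xi)$; see \cite{MG} and \cite[\S2]{Baker} for the circular case. One repeatedly destabilizes, weakly reduces, discards the contents of a ball bounded by a thin sphere, or deletes the two boundary components of a product compression body. No move raises the index, and the process terminates. The result is locally thin by \cite{CG}.

It remains to follow the coefficients $z_i$ and $n_i$, which begin at $1$. Surfaces in a ball are null-homologous. A weak reduction creates a thin surface homologous to the lower boundary of the block. Give it $n=0$, and move a small amount of $z$ to it from that lower boundary.

A thin component that bounds a product compression body is homologous to the opposite boundary of its block, which is obtained from it by compression. When deleting it, add its coefficients to those of that opposite boundary. If it is itself part of the opposite boundary, then it is a fiber and we have already finished.
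\end{proof}

\subsection{Distance}

Suppose both sides of a Heegaard surface $P$ of genus at least $2$ contain compressing disks. Its \emph{distance} $d(P)$ is the distance between the two disk sets in the curve complex \cite{Hempel}. We need the following two results.

\begin{theorem}\label{thm:distance}
Let $P$ be such a Heegaard surface for a compact $3$--manifold $X$.
\begin{enumerate}
\item \cite{Hartshorn, Scharlemann} If $\Phi \subset X$ is a connected, properly embedded, incompressible surface that is not $\bdry$--parallel, then $d(P) \leq 2-\chi(\Phi)$.
\item \cite{ScharlemannTomova} If $S$ is a Heegaard surface for $X$ with $2g(S) < d(P)$, then $S$ is obtained from $P$ by isotopy, stabilizations, and boundary stabilizations. In particular, if $S$ is strongly irreducible then it is isotopic to $P$.
\end{enumerate}
\end{theorem}

When $d(P)>2$, the manifold $X$ is \emph{simple}: it contains no essential sphere, disk, annulus, or torus.

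\begin{lemma}\label{lem:torelli}
Regluing along $P$ by a suitable element of the Torelli group makes $d(P)$ arbitrarily large.
\end{lemma}

\begin{proof}
Each disk set lies in the disk set of a handlebody, so its closure is nowhere dense among projective laminations \cite{Masur}. The Torelli group is normal and contains a pseudo-Anosov map \cite{Thurston-surfaces}. It therefore contains one, $\psi$, whose invariant laminations avoid both closures. The distance after regluing by $\psi^k$ tends to infinity with $k$ \cite{Hempel, AS}.
\end{proof}

By Mayer--Vietoris, such a regluing does not change the homology of $X$ or of a manifold containing $X$.

\section{Barriers in circular splittings}

In this section $M$ is closed and irreducible, and $(R,S)$ is a locally thin splitting that carries $\xi$ and has index at most $J$. The surfaces $R$ and $S$ may have any genus. We first show that they are small inside a $\xi$--null submanifold.

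\begin{lemma}\label{lem:small}
Let $Q \subset M$ be a connected $\xi$--null submanifold whose boundary is incompressible in $M$. Suppose every curve of $\bdry Q \cap (R \cup S)$ is essential in $\bdry Q$. Then every component $\Phi$ of $(R \cup S) \cap Q$ satisfies
\[ -\chi(\Phi) \leq J + 2|\chi(\bdry Q)|.\]
\end{lemma}

\begin{proof}
Cut $M$ along $R \cup S \cup \bdry Q$ into \emph{chambers}. The boundary of a chamber $C'$ consists of surfaces $R' \subset R$, $S' \subset S$, and $T' \subset \bdry Q$, none with a disk or sphere component. Set $j(C') = \chi(R')-\chi(C')$.

Let $C$ be the compression body containing $C'$. The surface $\bdry_-C$ is norm minimizing in $C$, and replacing $R'$ by $S' \cup T'$ gives a homologous surface without spheres. Hence $\chi(S' \cup T') \leq \chi(R')$. Since $\chi(\bdry C') = 2\chi(C')$, this says that $j(C') \geq 0$.

The numbers $j(C')$ of the chambers in $A$ add up to $j(A) - \chi(\bdry Q \cap A)$. A chamber in $B$ satisfies
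\[ \chi(S') - \chi(C') = -j(C') - \chi(T') \leq -\chi(T').\]

The transverse orientation of $R \cup S$ makes the chambers in $Q$ the vertices of a directed graph. This graph has no directed cycle, because $Q$ is $\xi$--null. Let $U$ be the union of the chamber just below $\Phi$ and all chambers in $Q$ that precede it. Then $\Phi \subset \bdry U$.

Build $U$ one chamber at a time, attaching chambers of $A$ along $R'$ and chambers of $B$ along $S'$. The estimates above give
\[ -\chi(U) \leq j(A) - \chi(\bdry Q \cap A) - \chi(\bdry Q \cap B) \leq J/2 + |\chi(\bdry Q)|.\]
The rest of $\bdry U$ has non-positive Euler characteristic, so $-\chi(\Phi) \leq -\chi(\bdry U) = -2\chi(U)$.
\end{proof}

In a block, let $S_t$, $0<t<1$, be the sweepout by copies of the thick surface, running from the lower spine to the upper spine. Call an essential curve of $S_t$ a \emph{lower} or \emph{upper meridian} if it bounds a disk on that side. The usual innermost disk argument gives the following, for an incompressible surface $T$ transverse to $S_t$.
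\begin{itemize}
\item[($*$)] If no curve of $S_t \cap T$ is a meridian, then the curves that are inessential in $T$ are also inessential in $S_t$. They can be removed by isotoping disks of $S_t$ across balls.
\end{itemize}

The next lemma is standard; compare \cite{Schultens}.

\begin{lemma}\label{lem:position}
Let $T \subset M$ be a closed incompressible surface that meets $R$ in curves essential in $T$. After an isotopy of $S$ within the blocks, $T$ also meets $S$ in curves essential in $T$.
\end{lemma}

\begin{proof}
Work in one block, with a sweepout that is generic with respect to $T$. For small $t$, the curves of $S_t \cap T$ are lower meridians or are parallel into $R \cap T$, so none is an upper meridian. For large $t$ none is a lower meridian.

The curves just before and just after a tangency can be made disjoint on the thick surface. By strong irreducibility, lower and upper meridians therefore cannot occur at the same level or in consecutive intervals of regular levels. So some regular level has no meridian, and ($*$) applies.
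\end{proof}

\begin{theorem}\label{thm:barrier}
Let $Q_1, \dots, Q_k \subset M$ be disjoint connected $\xi$--null submanifolds whose boundaries are incompressible in $M$. Suppose each $Q_i$ has a Heegaard surface of distance greater than $J + 2|\chi(\bdry Q_i)| + 2$. Then $R$ can be isotoped off $\bigcup Q_i$, and afterwards no block contains two of the $Q_i$.
\end{theorem}

\begin{proof}
Isotope $R$ to meet $\bigcup \bdry Q_i$ minimally, so that the curves are essential, and apply Lemma~\ref{lem:position}. The components of $R \cap Q_i$ are incompressible. By Lemma~\ref{lem:small} and Theorem~\ref{thm:distance}(1) they are $\bdry$--parallel. By minimality they are closed, and we push them out of $Q_i$.

Observe that $Q_i$ cannot be isotoped into a compression body $C$ of the splitting. Its boundary components would be parallel into $\bdry_-C$, so $Q_i$ would be a product, and it is simple.

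Now suppose one block contains $Q_1$ and $Q_2$. Take its sweepout to be generic, so that tangencies with $\bdry Q_1 \cup \bdry Q_2$ occur at distinct levels.

\medskip
\noindent\emph{Claim. For every regular $t$ and for $i=1,2$, the surface $S_t \cap Q_i$ contains a meridian.}

\smallskip
Suppose not. Use ($*$) to isotope $S_t$ to a surface $S'$ that meets $\bdry Q_i$ in essential curves. The isotopy only replaces disks by disks, so every curve in $S' \cap Q_i$ is isotopic to one that comes from $S_t \cap Q_i$. Thus $S' \cap Q_i$ contains no meridian, and it is incompressible in $Q_i$. By Lemma~\ref{lem:small} and Theorem~\ref{thm:distance}(1), all of its components are $\bdry$--parallel. So $Q_i$ can be isotoped off $S'$ and into a compression body. This is impossible, which proves the claim.

\medskip
Meridians in $Q_1$ and in $Q_2$ are disjoint. By the claim and strong irreducibility, at each regular level the meridians in $Q_1 \cup Q_2$ are all lower or all upper. At a tangency, one of the two subsurfaces $S_t \cap Q_i$ changes only by an isotopy. So the type is the same at every regular level.

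However, $Q_1$ must meet the lower spine, since otherwise it lies above $S_t$ for small $t$. So the type is lower for small $t$. In the same way it is upper for large $t$, a contradiction.
\end{proof}

\section{Manifolds modelled on graphs}

\subsection{Marked graphs}

A \emph{marked graph} is a finite connected graph $\Gamma$, with at least one edge and no loops, in which each edge $e$ has a \emph{genus} $g_e \geq 2$ and each end of each edge is marked \emph{upper} or \emph{lower}. We write $u \to v$ for an edge with an upper end at $u$ and a lower end at $v$. Edges with two upper or two lower ends are allowed.

Suppose each vertex has a sign $s_v = \pm$. An end at $v$ is \emph{outgoing} if it is upper and $s_v=+$, or if it is lower and $s_v=-$. An edge is \emph{coherent} if exactly one of its ends is outgoing, and we direct it away from that end. Otherwise it is \emph{frustrated}.

A \emph{state} is a choice of signs together with a set of coherent edges, which are called \emph{broken}. Its \emph{cost} is
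\[ 2 \sum_{e \text{ frustrated}} g_e + 4 \sum_{e \text{ broken}} g_e.\]
A state is \emph{compatible} with $\xi \in H^1(\Gamma;\R)$ if $\xi$ is positive on every directed cycle of coherent unbroken edges. Let $\kappa(\xi)$ be the least cost of a compatible state. Reversing all signs shows that $\kappa(-\xi)=\kappa(\xi)$, and breaking all coherent edges shows that $\kappa \leq 4\sum g_e$.

\begin{theorem}\label{thm:formula}
For every marked graph $\Gamma$ there are a closed hyperbolic $3$--manifold $M_\Gamma$ with $H^1(M_\Gamma;\Z) = H^1(\Gamma;\Z)$ and a constant $c_\Gamma$ such that, for all $\xi \neq 0$,
\[ h(\xi) = c_\Gamma + \kappa(\xi) \qquad\text{and}\qquad x(\xi) = \min_{[z]=\xi} \sum_e (2g_e-2)|z_e|.\]
The minimum is over the real cocycles $z$ on $\Gamma$ that represent $\xi$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The construction}

For each vertex $v$, take the connected sum of handlebodies, one of genus $g_e$ for each edge $e$ at $v$. Choose a Heegaard splitting $A_v \cup_{P_v} B_v$ in which $\bdry_-A_v$ corresponds to the lower ends at $v$ and $\bdry_-B_v$ to the upper ends. Stabilize it so that both sides have a non-separating disk. If $v$ is a leaf whose end is upper, use the standard splitting of the handlebody stabilized once. Then $A_v$ is a handlebody and $B_v$ has a single $1$--handle, which is non-separating.

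For each edge $e$, join the two corresponding boundary components by a collar $F_e \times I$, using the gluing map of a Heegaard splitting of $S^3$. The result is a connected sum of $b_1(\Gamma)$ copies of $S^1 \times S^2$. Set
\[ c_\Gamma = \sum_v \big(j(A_v)+j(B_v)\big) \qquad\text{and}\qquad J = c_\Gamma + 4\sum_e g_e.\]

Now use Lemma~\ref{lem:torelli} to reglue along each $P_v$. Call the new pieces $X_v$ and their union $M_\Gamma$. We arrange that
\[ d(P_v) > J + 2|\chi(\bdry X_v)| + 2.\]
The pieces are simple, so $M_\Gamma$ is Haken and atoroidal. It is hyperbolic by Thurston's theorem \cite{Thurston-hyp}.

The collapse $M_\Gamma \to \Gamma$ has a section, and the homology has not changed. Hence $H^1(M_\Gamma;\Z) = H^1(\Gamma;\Z)$, with $F_e$ dual to $e$. In particular, every $X_v$ is $\xi$--null for every $\xi$.

\subsection{An upper bound}\label{sec:upper}

If $F$ has genus $g$, then $F \times I$ has a Heegaard splitting with both boundary components on one side. That side consists of two collars joined along a vertical arc, and the other side is a handlebody of genus $2g$. The index is $1+(2g-1)=2g$. We call this block a \emph{peak} if both boundary components are lower, and a \emph{valley} if both are upper.

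Take a state compatible with $\xi$. Make each $X_v$ a block with thick surface $P_v$, where $A_v$ is lower if $s_v=+$ and upper if $s_v=-$. In the collar of a frustrated edge insert one peak or one valley, as the orientations require. In the collar of a broken edge insert a peak and a valley. This is a splitting, and its index is $c_\Gamma$ plus the cost of the state.

Its dual graph is a directed subdivision of $\Gamma$ in which peaks are sinks and valleys are sources. So $\xi$ is positive on every directed cycle. By Farkas' lemma, $\xi$ is represented by a real cocycle that is positive on every directed edge. Thus the splitting carries $\xi$, and Lemma~\ref{lem:index} gives
\[ h(\xi) \leq c_\Gamma + \kappa(\xi) \leq J.\]

\subsection{A lower bound}\label{sec:lower}

Let $(R,S)$ be a locally thin splitting of index $h(\xi)$ that carries $\xi$. By Theorem~\ref{thm:barrier}, we may assume that $R$ lies in the collars $F_e \times I$ and separates the ends of each. Hence $R$ consists of parallel copies of the $F_e$, at least one for each edge. The blocks are the $X_v$ and some products.

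The thick surface $S_v$ in $X_v$ is strongly irreducible, and
\[ 2g(S_v) = 2-\chi(S_v) \leq 2 + |\chi(\bdry X_v)| + J < d(P_v).\]
By Theorem~\ref{thm:distance}(2) it is isotopic to $P_v$. Its transverse orientation determines a sign $s_v$, and these blocks together contribute $c_\Gamma$ to the index.

Suppose the transverse orientations of the copies of $F_e$ change direction $k_e$ times along the collar. Each change is a block $F_e \times I$ with both boundary components on one side. Its thick surface has genus at least $2g_e$, so its index is at least $2g_e$. The other product blocks have non-negative index.

The number $k_e$ is odd exactly when $e$ is frustrated. Declare a coherent edge broken if $k_e \geq 2$. A directed cycle of unbroken edges gives a loop that always crosses $R \cup S$ positively, so $\xi$ is positive on it. We have found a compatible state, and
\[ h(\xi) \geq c_\Gamma + 2\sum_e k_e g_e \geq c_\Gamma + \kappa(\xi).\]

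\subsection{The Thurston norm}

Let $F$ be an incompressible, norm minimizing surface for $\xi$ that meets $\bigcup \bdry X_v$ minimally. Let $\Phi$ be a component of $F \cap X_v$. Since $X_v$ is $\xi$--null, the directed graph dual to $F \cap X_v$ has no directed cycle. Let $U$ be the union of the region just below $\Phi$ and all regions of $X_v \cut F$ that precede it. The frontier $F_U$ of $U$ in $X_v$ contains $\Phi$ and is oriented out of $U$.

Replacing $F_U$ by $U \cap \bdry X_v$ gives an immersed surface without spheres in the class $\xi$. Singular surfaces compute the Thurston norm \cite[Corollary 6.18]{Gabai}, so
\[ -\chi(\Phi) \leq -\chi(F_U) \leq |\chi(\bdry X_v)|.\]
Thus $\Phi$ is $\bdry$--parallel by Theorem~\ref{thm:distance}(1), and it is closed by minimality. So $F$ is a union of copies of the $F_e$. This gives the formula for $x$ with integral cocycles, and homogeneity gives it with real ones. The proof of Theorem~\ref{thm:formula} is complete. \qed

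\section{Restricting to a subspace}\label{sec:restrict}

A complicated function $\kappa$ needs a graph with many cycles. In this section we remove the unwanted cohomology.

\begin{theorem}\label{thm:restrict}
Let $\Gamma$ be a marked graph with a leaf whose end is upper, and let $V \subset H^1(\Gamma;\Z)$ be a direct summand. There is a closed Haken $3$--manifold $M$ with $H^1(M;\Z) \cong V$ such that
\[ h(\xi) = c_\Gamma + \kappa(\xi) + 2 \quad\text{for all non-zero } \xi \in V.\]
\end{theorem}

Call the leaf $*$. We will replace a handlebody in $M_\Gamma$ by a piece of high distance. The handlebody must lie at the bottom of an optimal Morse form for every class.

\subsection{A common core}

Describe each of the two compression bodies of $X_v$ as a ball, together with a collar of each negative boundary component joined to the ball by one $1$--handle, and further $1$--handles with both feet on the ball. We may suppose that the two balls both contain a disk $\Delta \subset P_v$ in their boundaries.

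Let $\tau_v$ be the tree with one leg from the center of $\Delta$ to each component of $\bdry X_v$. A leg runs straight through the ball, along the core of the joining handle, and vertically through the collar. After an isotopy, vertical arcs in the collars $F_e \times I$ join these trees into a copy of $\Gamma$. Add the cores of the $1$--handles of $A_*$ to obtain a graph $G$, and let $H_G$ be a regular neighborhood of $G$.

\begin{lemma}\label{lem:core}
Take a state that is compatible with $\xi$ and has $s_*=+$. There is a closed Morse form $\omega$ in the class $\xi$ whose index is $c_\Gamma$ plus the cost of the state, and which has a gradient-like vector field pointing out of $H_G$ along $\bdry H_G$. The zeros in $H_G$ contribute $j(H_G)$ to the index.
\end{lemma}

\begin{proof}
Use the splitting of Section~\ref{sec:upper}. In a peak or valley, $G$ is a vertical arc, which is a tree of the type just described. So every block meets $G$ in such a tree, apart from the extra cores in $A_*$.

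Give the lower compression body of a block the Morse function of the handle structure above. Push the vertex of the tree to its minimum $m$. Each leg to the lower boundary becomes the descending manifold of a critical point of type $1$, with one branch ending at $m$.

In the upper compression body, pull the legs apart so that they start at distinct points of $\Delta$. They are parallel into the thick surface along the ball and the joining handles. Hence they are simultaneously isotopic to vertical arcs in the collars, and they are flow lines of a suitable gradient-like field. Points of $\Delta$ flow down to $m$, so these legs extend to flow lines leaving $m$.

Assemble the blocks as in Lemma~\ref{lem:index}. Up to isotopy, $G$ now consists of zeros of type $0$ and of descending manifolds of zeros of type $1$, with every branch ending at one of those zeros of type $0$. We take $H_G$ to be the union of the corresponding $0$-- and $1$--handles.
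\end{proof}

\subsection{The surgery}

The part of $H_G$ outside $X_*$ is a handlebody that is homotopy equivalent to $\Gamma$ and meets $X_*$ in a disk. The annihilator $V^\perp \subset H_1(\Gamma;\Z)$ is a direct summand. By handle slides, this handlebody is a boundary connected sum $H_0 \natural H_1$, where $H_0$ contains the disk and has first homology $V^\perp$. Set
\[ Z = X_* \natural H_0 \qquad\text{and}\qquad H' = A_* \natural H_0.\]
Here $A_*$ is joined to $H_0$ along the leg of $\tau_*$, and $H'$ is shrunk into the interior of $Z \cap H_G$. Then $Z$ is obtained from the handlebody $H'$ by attaching one $2$--handle, along a non-separating curve $b$. Also $H_G$ is obtained from $H'$ by attaching $1$--handles.

\begin{lemma}\label{lem:exterior}
The exterior of $Z$ in $M_\Gamma$ is irreducible and has incompressible boundary.
\end{lemma}

\begin{proof}
First we show that $\pi_1 Z = \pi_1 X_* * \pi_1 H_0$ injects into $\pi_1 M_\Gamma$, viewed as the group of a graph of groups. Let $o$ be the neighbor of $*$. A non-trivial element of $\pi_1H_0$ gives a reduced edge path based at $o$. A non-trivial element of $\pi_1X_*$ gives either a reduced excursion to $*$ or a non-trivial element of $\pi_1 \bdry X_*$. Because $X_o$ has no essential annulus, an element of the second kind is not conjugate in $X_o$ into another boundary component. So it prevents backtracking at $o$. Thus reduced words give reduced paths, and they are non-trivial.

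It follows that $Z$ does not lie in a ball, so its exterior is irreducible. The boundary of a compressing disk for the exterior would be null-homotopic in $Z$, so it would bound a disk in $Z$. The two disks form a sphere, which bounds a ball in $M_\Gamma$. The part of $Z$ inside that ball is simply connected, so it is a ball. Hence the curve is inessential in $\bdry Z$, a contradiction.
\end{proof}

Let $a_0$ be a non-separating disk of $A_*$. Let $\psi$ be a product of twists along two disks of $H'$ with filling boundaries, chosen to be pseudo-Anosov on $\bdry H'$ \cite{Thurston-surfaces}. It acts trivially on $H_1(H')$. Let $H^*$ be $H'$ cut along $a = \psi^k(a_0)$ and shrunk into the interior, and let $m \geq 2$ be its genus. Both $H_1(H^*)$ and $H_1(Z)$ have image $V^\perp$ in $H_1(\Gamma)$.

Put $Q_2 = Z \cut H^*$, which has $\bdry H'$ as a Heegaard surface. Every disk on one side can be made disjoint from $a$, and every disk on the other side can be made disjoint from $b$. So the distance is at least $d(\bdry a,b)-2$, and it tends to infinity with $k$.

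Let $Q_1$ be obtained from a handlebody of genus $m$ by stabilizing its standard splitting once and applying Lemma~\ref{lem:torelli}. We choose the distances for $Q_1$ and $Q_2$ to exceed $(J+2)+2|\chi(\bdry Q_2)|+2$. Note that $Q_1$ has the homology of a handlebody, and that its splitting has index $m+1$.

Let $E = M_\Gamma \cut H^*$. The images of $H^1(E;\R)$ and $H^1(Q_1;\R)$ in the cohomology of their boundaries are rational Lagrangians. Choose a gluing that makes them transverse, and set
\[ M = E \cup Q_1.\]
The manifold $M$ is the union of $Q_1$, $Q_2$, and the exterior of $Z$. These are irreducible with incompressible boundary, so $M$ is Haken.

By transversality, every class in $H^1(M;\Z)$ vanishes on $\bdry Q_1$, and hence on $Q_1$. Excision gives
\[ H^1(M;\Z) \cong H^1(M,Q_1;\Z) \cong H^1(M_\Gamma,H^*;\Z) \cong V.\]
Corresponding classes agree on $E$. In particular, $Q_1$ and $Q_2$ are $\xi$--null for all $\xi \in V$.

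\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
Let $\xi \in V$ be non-zero.

\medskip
\noindent\emph{The upper bound.}
Both $h$ and $\kappa$ are symmetric, so we may assume that a compatible state of least cost has $s_*=+$. Take $\omega$ and its vector field $v$ from Lemma~\ref{lem:core}. Write $M = W \cup Y$, where $Y = M_\Gamma \cut H_G$.

The manifold $W$ is obtained from $Q_1$ by attaching $j(H_G)-(m-1)$ $1$--handles. So it has a Morse function $u$ of index $j(H_G)+2$ with $\bdry W$ as its top level. Extend $u$ over $Y$ so that it is non-decreasing along $v$ in a thin collar of $\bdry Y$ and constant beyond that collar.

Extend $\omega|_Y$ to a closed form $\omega'$ on $M$ in the class $\xi$ that vanishes near the critical points of $u|_W$. For large $\lambda$, the form $\omega' + \lambda\, du$ has the same zeros in $W$ as $du$. In the collar it is positive on $v$, and beyond the collar it equals $\omega$. So it is a Morse form, and Lemma~\ref{lem:index} gives
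\[ h(\xi) \leq c_\Gamma + \kappa(\xi) + 2 \leq J+2.\]

\medskip
\noindent\emph{The lower bound.}
Take a locally thin splitting $(R,S)$ of $M$ of index $h(\xi)$ that carries $\xi$. Apply Theorem~\ref{thm:barrier} to $Q_1$ and $Q_2$, separated by a collar. The surface $R$ must separate the ends of that collar, so we may assume that $\bdry Q_1$ is a component of $R$.

Closed surfaces in $Q_1$ are null-homologous. Thus the blocks in $Q_1$ form a tree. After reversing orientations if necessary, they give a handle decomposition of $Q_1$ starting from the empty set. Say it has $c_i$ handles of type $i$. Since $Q_1$ is not a handlebody, its Heegaard genus is at least $m+1$, and so $c_1-c_0 \geq m$. Since $\chi(Q_1)=1-m$, the index of these blocks is
\[ 2(c_1-c_0)+1-m \geq m+1.\]

Replace them by the single block $H^*$ with its standard splitting, which has index $m-1$. The discarded thin surfaces were null-homologous, so we obtain a splitting of $M_\Gamma$ that carries $\xi$. Its index is at most $h(\xi)-2$. By Lemma~\ref{lem:index} and Theorem~\ref{thm:formula}, $c_\Gamma + \kappa(\xi) \leq h(\xi)-2$.
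\end{proof}

\section{Realizing functions on cohomology}

\subsection{A graph for a profile}

Let $\phi$ be a profile on $\R^n$. After adding a constant we may assume $\phi \geq 2$. Set $N = \max \phi$.

Include the coordinate functions among the functionals of (P3). Their signs divide $\R^n-\{0\}$ into cells $\sigma_1, \dots, \sigma_K$. Let $a_k$ be the value of $\phi$ on $\sigma_k$. List the functionals that do not vanish on $\sigma_k$ as $\ell_{k,1}, \ell_{k,2}, \dots$, with signs chosen to make them positive there, and let $U_k$ be the open cone on which they are all positive.

If $\xi \in U_k$, then $\sigma_k$ lies in the closure of the cell of $\xi$, so $\phi(\xi) \leq a_k$ by (P2). Since $\sigma_k \subset U_k$, we have
\begin{equation}\label{eq:min}
\phi(\xi) = \min\{a_k : \xi \in U_k\}.
\end{equation}

Define a marked graph $\Gamma$ with vertices $*$, $o$, and $u_k, w_k, v_k$ for $1 \leq k \leq K$. Its edges are:
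\begin{enumerate}
\item an edge $* \to o$ of genus $2$;
\item edges $u_k \to w_k$ and $w_k \to v_k$ of genus $N$;
\item an edge of genus $a_k$ from $o$ to $w_k$, with both ends upper;
\item a \emph{return edge} $v_k \to u_k$ for each functional $\ell_{k,i}$;
\item an \emph{exclusion edge} $v_k \to u_{k'}$ for each ordered pair $k \neq k'$;
\item \emph{root edges} $o \to u_k$ and $o \to v_k$.
\end{enumerate}
The edges of the last three kinds are \emph{heavy}, and we give them genus greater than $2NK$. We further take the genus of each root edge so large that its weight $2g_e-2$ exceeds the total weight of all non-root edges.

Let $\iota(\xi)$ be the class of the cocycle that takes the value $\ell_{k,i}(\xi)$ on the corresponding return edge and vanishes on the edges of kinds (1), (2), (3), and (5). On the root edges we allow any integral linear functions of $\xi$. Up to sign, each coordinate of $\xi$ is the value of $\iota(\xi)$ on a cycle $u_k \to w_k \to v_k \to u_k$. Hence $\iota$ embeds $\Z^n$ as a direct summand of $H^1(\Gamma;\Z)$.

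\begin{lemma}\label{lem:graph}
For $\xi \neq 0$ we have $\kappa(\iota(\xi)) = 4N(K-1) + 2\phi(\xi)$.
\end{lemma}

\begin{proof}
We compute the least cost of a compatible state with $s_o=+$. The states with $s_o=-$ give the answer for $-\xi$, which is the same by (P1). We may take $s_*=+$.

Give every $w_k$ the sign $-$ and all other vertices the sign $+$, and break nothing. This state has no directed cycle and costs $4NK$. So in a state of least cost no heavy edge is frustrated or broken, and all the $u_k$ and $v_k$ are positive.

Say that $k$ is \emph{on} if $w_k$ is positive and both edges $u_k \to w_k \to v_k$ are unbroken. The three edges at $w_k$ then cost $2a_k$. Otherwise $k$ is \emph{off}, and those edges cost at least $4N$. The value $4N$ is attained by making $w_k$ negative and breaking nothing.

No directed cycle passes through $o$, or through $w_k$ when $k$ is off. Every heavy edge that does not start at $o$ runs from some $v_k$ to some $u_{k'}$. So every directed cycle contains a path $u_k \to w_k \to v_k$ with $k$ on.

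If two indices are on, their exclusion edges complete a directed cycle on which $\iota(\xi)$ vanishes, so the state is not compatible. If only $k$ is on, the simple directed cycles are those through its return edges, and the state is compatible exactly when $\xi \in U_k$.

Since $2a_k < 4N$, the least cost is $4N(K-1) + 2\min\{a_k : \xi \in U_k\}$. Now apply \eqref{eq:min}.
\end{proof}

\subsection{The realization theorems}

\begin{theorem}\label{thm:realize}
For every profile $\phi$ on $\R^n$ there are a closed Haken $3$--manifold $M$, an isomorphism $H^1(M;\Z) \cong \Z^n$, and a constant $c$ such that $h(\xi) = c + 2\phi(\xi)$ for all $\xi \neq 0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:restrict} to the graph above with $V = \iota(\Z^n)$, and use Lemma~\ref{lem:graph}.
\end{proof}

\begin{theorem}\label{thm:face}
Let $\phi$ be a profile on $\R^n$ and let $\Omega \subset \R^n - \{0\}$ be compact and convex. There are a closed hyperbolic $3$--manifold $M$, an integral linear injection $\iota \colon \R^n \to H^1(M;\R)$, and a constant $c$ such that $h \circ \iota = c + 2\phi$ and $\iota(\Omega)$ lies in the open cone over one top dimensional face of the Thurston norm ball.
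\end{theorem}

\begin{proof}
Take $M = M_\Gamma$. Theorem~\ref{thm:formula} and Lemma~\ref{lem:graph} give the formula for $h \circ \iota$, whatever values we choose on the root edges. We use that choice to place $\iota(\Omega)$ in a face.

The edges of kinds (1), (3), and (6) form a spanning tree. Represent each class by the cocycle $y$ that vanishes on this tree. Write $y_k'$ and $y_k''$ for its values on $u_k \to w_k$ and $w_k \to v_k$.

A cocycle that computes the Thurston norm vanishes on the edge at $*$. It also vanishes on each root edge, since otherwise a coboundary at the head of that edge would lower the total weight. Therefore
\[ x = \sum_e (2g_e-2)|y_e| + \sum_k \min_{\theta \in \R} \Big( (2N-2)\big(|\theta + y_k'| + |\theta - y_k''|\big) + (2a_k-2)|\theta| \Big),\]
where the first sum is over the return and exclusion edges. Each minimum is attained at a weighted median. So $x$ is linear on any convex open set on which these $y_e$ are non-zero and, for each $k$, the numbers $-y_k'$, $y_k''$, $0$ are distinct.

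Choose an integral linear functional $t$ that is positive on $\Omega$. Assign the value $\lambda_p\, t(\xi)$ to each root edge $o \to p$, where the $\lambda_p$ are distinct positive multiples of a large integer. For the class $\iota(\xi)$ we then have $-y_k' = -\lambda_{u_k}t(\xi)$ and $y_k'' = -\lambda_{v_k}t(\xi)$. On a return or exclusion edge $p \to p'$, the number $y_e$ is $(\lambda_p-\lambda_{p'})t(\xi)$ plus a term that is bounded on $\Omega$ independently of the $\lambda$'s. Hence $x$ is linear on a convex neighborhood of $\iota(\Omega)$.
\end{proof}

\section{Further remarks and questions}

\subsection{A small example}

Let $\Gamma$ have two vertices $u$ and $v$, two edges $e_0, e_1$ of the form $u \to v$, and one edge $e_2$ of the form $v \to u$. Give these edges genus $L$, $2$, and $2$ respectively, where $L \geq 3$. Write $F_i = F_{e_i}$ and $(p,q) = p[F_1]+q[F_2]$. The cocycles in this class are $(t,\,p+t,\,q-t)$ for $t \in \R$.

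\begin{cor}\label{cor:square}
The closed hyperbolic manifold $M_\Gamma$ has $H^1=\Z^2$ and $x(p,q) = 2|p|+2|q|$. It has $h(p,q)=c_\Gamma$ if $q(p+q)>0$, and $h(p,q) = c_\Gamma+8$ otherwise.
\end{cor}

\begin{proof}
Since $2L-2 \geq 4$, the norm is attained at $t=0$. With both signs positive, the directed cycles $e_0e_2$ and $e_1e_2$ take the values $q$ and $p+q$. With both signs negative they take the opposite values. So $\kappa=0$ when $q(p+q)>0$. Otherwise we must break an edge, and breaking $e_2$ suffices at cost $8$. Unequal signs cost $2(L+4)>8$.
\end{proof}

Thus the line $p+q=0$ divides the open cone $p<0<q$ over a face into parts with different handle numbers.

\begin{remark}\label{rem:cusp}
The question in \cite{BMG} also allows torus boundary, with $R_+ = \bdry M$. Let $M'$ be obtained from $M_\Gamma$ by drilling out the core of a non-separating $1$--handle of $A_u$. This does not lower $d(P_u)$, so $M'$ is hyperbolic. The Thurston norm on $H^1(M_\Gamma) \subset H^1(M')$ is unchanged, since the $F_i$ miss the core. So $(-1,2)$ and $(-2,1)$ still lie over the same open face.

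The splitting of Section~\ref{sec:upper} restricts to $M'$. Adding a valley $T^2 \times I$ if needed puts the torus in $R_+$ and raises the index by $2$. So $h_{M'}(-1,2) \leq c_\Gamma+2$. On the other hand, by \cite[Theorem 3.6]{BMG} the handle number of $(-2,1)$ in $M'$ is realized by a closed surface. Filling the torus does not change the index of its splitting, so $h_{M'}(-2,1) \geq c_\Gamma+8$.
\end{remark}

\subsection{Surfaces that realize the handle number}

\begin{cor}\label{cor:triangle}
In the manifold above, $\alpha = (-1,1)$ and $\beta = (0,1)$ satisfy $x^h(\alpha)=4$, $x^h(\beta)=2$, and $x^h(\alpha+\beta) \geq 2L$. In particular, $x^h$ fails the triangle inequality when $L \geq 4$.
\end{cor}

\begin{proof}
Give both vertices the sign $+$, and use the splittings of Section~\ref{sec:upper}. For $\beta$, break nothing and let $F=F_2$. For $\alpha$, break $e_1$, and let $F$ be the union of $F_2$ and the reversed copy of $F_1$ between the peak and the valley. Both states have least cost.

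In each case $M_\Gamma \cut F$ is connected and its blocks form no directed cycle. They amalgamate to a Heegaard splitting of the same index without handlebodies, so $F$ realizes the handle number. These surfaces are norm minimizing, with $\chi_-=2$ and $4$.

Now let $F$ be any surface realizing $h(-1,2)=c_\Gamma$, and apply Lemma~\ref{lem:thin}. By Section~\ref{sec:lower}, the resulting splitting has all $k_e=0$ and both signs positive. So every thin component is a positively oriented copy of some $F_i$. The coefficients in Lemma~\ref{lem:thin} then give a non-negative cocycle $(t,\,t-1,\,2-t)$. Thus $t \geq 1$, and
\[ \chi_-(F) \geq (2L-2)t + 2 \geq 2L. \qedhere\]
\end{proof}

\subsection{Questions}

We have not shown that the manifolds of Theorem~\ref{thm:realize} are atoroidal, and we make no attempt to control the constant $c$. Some constant is needed in general, since the zero set of $h$ is a union of open faces.

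\begin{question}
Can the manifold in Theorem~\ref{thm:realize} be chosen to be hyperbolic? How small can $c$ be?
\end{question}

Our construction uses closed non-separating surfaces, which do not exist in $S^3$.

\begin{question}
Which profiles arise from exteriors of links in $S^3$?
\end{question}

\end{document}
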